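\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\O{\mathcal O}
\def\D{\mathcal D}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Lifespan of supercritical multiphase WKB analysis]{Scattering halos
and the lifespan of supercritical multiphase WKB analysis for the
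nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical defocusing cubic Schr\"odinger equation in
dimension at least two, in supercritical r\'egimes, when the initial datum
is the sum of two WKB states with overlapping supports. We determine the
time scale on which multiphase WKB analysis is valid. It holds up to any
multiple of $|\log\eps|$ nonlinear times. On any longer scale it fails for
generic smooth amplitudes, whatever the number of phases: mass is scattered
onto a sphere of frequencies, and the Wigner measure acquires a diffuse
part. In the intermediate r\'egimes, the weaker wave is scattered entirely,
and every even angular distribution occurs. We also exhibit effects on
times of order one. In particular, on a cylinder, data which are
asymptotically equal in the energy space may lead to different limits for
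the position density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

We are interested in the limit $\eps\to0$ for
\begin{equation}\label{eq:NLS}
 i\eps\d_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps
 =Vu^\eps+\eps^\gamma|u^\eps|^2u^\eps,\quad x\in\R^d,
\end{equation}
when the initial datum carries two phases,
\begin{equation}\label{eq:CI}
 u^\eps(0,x)=\alpha_1(x)e^{i\varphi_1(x)/\eps}
 +\alpha_2(x)e^{i\varphi_2(x)/\eps}.
\end{equation}
If $\gamma\ge1$, the phases evolve as in linear theory. For $V=0$ and
linear phases, the multiphase approximation is then justified on bounded
time intervals \cite{CDS10}. The range $0\le\gamma<1$ is supercritical. A
single WKB state can still be described for a time independent of $\eps$,
thanks to the compressible Euler equations
\cite{PGX93,Grenier98,CaBKW,CaBook}. For several states, Carles
\cite{Ca23} asked how many phases, possibly infinitely many, an
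approximate solution should contain, and which equations govern these
phases and their amplitudes. He settled the case where the supports are
disjoint: the states then ignore each other up to $\O(\eps^\infty)$, for a
time independent of $\eps$.

We address the case where the supports overlap, and prove that if $d\ge2$,
then in general no choice of phases and amplitudes is correct beyond a
short time, which we identify.

\begin{assumption}\label{hyp}
We have $d\ge2$. The pair $\alpha=(\alpha_1,\alpha_2)$ belongs to the
Fr\'echet space $\D$ of smooth $\C^2$-valued functions supported in a given
closed ball $K$. The phases are smooth and real, with
$\nabla\varphi_1\ne\nabla\varphi_2$ everywhere on $K$. One of the following holds:
\begin{itemize}
\item[(a)] $\gamma=0$, and $V$ is smooth and real, with
$\d^\beta V\in L^\infty(\R^d)$ for $|\beta|\ge2$.
\item[(b)] $0<\gamma<1$, $V=0$, and $\varphi_1,\varphi_2$ are affine.
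\end{itemize}
\end{assumption}

Throughout the paper, we denote
\begin{gather*}
 \Phi=\frac{\varphi_1+\varphi_2}{2},\quad
 \varphi=\frac{\varphi_1-\varphi_2}{2},\quad v=\nabla\Phi,\quad
 k=\nabla\varphi,\\
 \rho_j=|\alpha_j|^2,\quad \rho_-=\min(\rho_1,\rho_2).
\end{gather*}
A property is \emph{generic} if it holds on a countable intersection of
dense open subsets of $\D$. Since we want to rule out WKB approximations,
we adopt a wide definition.

\begin{definition}\label{def:WKB}
The family $u^\eps$ has a \emph{multiphase WKB description} on
$[0,T^\eps]\subset[0,1]$ if it is defined on this interval for small
$\eps$, and if there are real phases $\phi_j\in C^\infty([0,1]\times\R^d)$,
$j\in\N$, with the following property. For every $\eta>0$, there exist $M$
and amplitudes $b_j^\eps$, bounded in $L^\infty_tL^2_x$, with
$\eps\nabla b_j^\eps\to0$ in $L^\infty_tL^2_x$, such that
\[
 \limsup_{\eps\to0}\sup_{t\le T^\eps}\Big\|u^\eps(t)
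 -\sum_{j\le M}b_j^\eps(t)e^{i\phi_j(t)/\eps}\Big\|_{L^2}\le\eta.
\]
\end{definition}

No equation is imposed on $\phi_j$ or $b_j^\eps$. The amplitudes may
contain phase shifts of size $o(1/\eps)$, and may oscillate arbitrarily
fast in time.

\subsection{Main results}

From now on, $T^\eps$ is any function of $\eps$ such that
\begin{equation}\label{eq:T}
 T^\eps\to0,\qquad \frac{T^\eps}{\eps^{1-\gamma}|\log\eps|}\to\infty .
\end{equation}

\begin{theorem}\label{theo:life}
Let Assumption~\ref{hyp} be satisfied.
\begin{enumerate}
\item For all $\alpha\in\D$ and $A>0$, $u^\eps$ has a multiphase WKB
description on $[0,A\eps^{1-\gamma}|\log\eps|]$. On this interval, for every
$\kappa>0$,
\[
 u^\eps=\sum_{n\ \mathrm{odd}}b_n^\eps e^{i(\Phi+n\varphi)/\eps}
 +\O(\eps^{1-\gamma-\kappa})\quad\text{in }L^2\cap L^\infty,
\]
where
\[
 i\eps\d_tb_n^\eps=\Big(\frac{|v+nk|^2}{2}+V\Big)b_n^\eps
 +\eps^\gamma\sum_{n_1-n_2+n_3=n}b_{n_1}^\eps\overline{b_{n_2}^\eps}b_{n_3}^\eps,
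\]
and initially $b_1^\eps=\alpha_1$, $b_{-1}^\eps=\alpha_2$, $b_n^\eps=0$ otherwise.
\item For generic $\alpha\in\D$, $u^\eps$ has no multiphase WKB description
on $[0,T^\eps]$.
\end{enumerate}
\end{theorem}

The second point concerns the exact datum \eqref{eq:CI}, with amplitudes
independent of $\eps$. It follows from a description of what the solution
does instead. In case (b), for an even probability measure $\sigma$ on
$\mathbb S^{d-1}$, define a measure on $\R^d_x\times\R^d_\xi$ by
\begin{equation}\label{eq:mub}
 \mu_\alpha=\Big((\rho_1-\rho_-)\delta_{\xi=v+k}
 +(\rho_2-\rho_-)\delta_{\xi=v-k}
 +2\rho_-\int\delta_{\xi=v+|k|e}\,\sigma(de)\Big)dx.
\end{equation}
In case (a), let $\sigma_x$ be the uniform probability on
$\{e\in\mathbb S^{d-1},\ |e\cdot k(x)|\le|k(x)|/2\}$, and set
\begin{equation}\label{eq:mua}
\begin{aligned}
 &\mu_\alpha=\mathbf 1_{K_\alpha}\,\rho_-
 \Big(\int\delta_{\xi=v+Re}\,\sigma_x(de)\Big)dx,\qquad
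 R=\big(|k|^2-|\rho_1-\rho_2|\big)^{1/2},\\
 &K_\alpha=\big\{x\in K,\ \tfrac12|\alpha_1|\le|\alpha_2|\le2|\alpha_1|,\
 |\alpha_1|\le c_0|k|\big\}.
\end{aligned}
\end{equation}
The constant $c_0\in(0,1/2]$ depends only on $d$, and is fixed in
Section~\ref{sec:wigner}.

\begin{theorem}\label{theo:halo}
Let Assumption~\ref{hyp} be satisfied.
\begin{enumerate}
\item Let $\alpha\in\D$, and in case (b) let $\sigma$ be given. There exist
$\alpha^\eps=\alpha+\O(\eps^\infty)$ in $\D$, and $t^\eps\le T^\eps$, such
that for small $\eps$ the solution with amplitudes $\alpha^\eps$ is smooth
on $[0,t^\eps]$, and every Wigner measure $\mu$ of $u^\eps(t^\eps)$
satisfies
\[
 \mu\ge\mu_\alpha\ \text{ in case (a)},\qquad
 \mu=\mu_\alpha\ \text{ in case (b)}.
\]
\item For generic $\alpha$, the same holds with $\alpha^\eps=\alpha$, along
a sequence $\eps_n\to0$. In case (b), this is true for every $\sigma$, with
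a sequence depending on $\sigma$.
\end{enumerate}
\end{theorem}

In case (b), the weaker wave thus disappears at almost every point, and one generic
datum produces all the angular distributions. In case (a), no smallness is
assumed on $\alpha$, and $\mu_\alpha\ne0$ on a dense open subset of $\D$.

These statements involve times which go to zero. The next two show that
the instability can be seen on times of order one. Recall that for a
single phase, as long as the Euler solution is smooth, the limit of
$|u^\eps|^2$ is insensitive to perturbations which are $o(1)$ for the norm
$\|u\|_{H^1_\eps}=\|u\|_{L^2}+\|\eps\nabla u\|_{L^2}$ and bounded in
$L^\infty$, by the modulated energy method (see \cite{LinZhang,CaBook}).
This fails for two phases. We write $\T=\R/2\pi\Z$.

\begin{theorem}\label{theo:density}
Let $0<\gamma<1$, $V=0$, and let $a\in C_0^\infty(\R)$ be nonzero. Along a
sequence $\eps\to0$, there exist smooth global solutions
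$u^\eps,\tilde u^\eps$ to \eqref{eq:NLS} on $\T\times\R$ such that:
\begin{itemize}
\item The initial data are bounded in $L^\infty\cap H^1_\eps$, and
$\|u^\eps(0)-\tilde u^\eps(0)\|_{H^1_\eps}\to0$. Their Wigner measure is
$|a(x_2)|^2(\delta_{\xi=e}+\delta_{\xi=-e})dx$, where $e=(1,0)$ or $e=(0,1)$.
\item The densities $|u^\eps|^2$ and $|\tilde u^\eps|^2$ converge as
distributions, to limits which differ on $(0,T)\times\T\times\R$ for every
$T>0$.
\end{itemize}
\end{theorem}

For constant amplitudes, the scattering can be triggered at any prescribed
time, and be permanent, also when $\gamma=0$.

\begin{theorem}\label{theo:switch}
Let $d\ge2$, $0\le\gamma<1$, $V=0$, $a,T>0$, $k\in\R^d\setminus\{0\}$, and
let $e$ be a unit vector not parallel to $k$. Set
$\delta=\eps^\gamma a^2/|k|^2$. If $\delta$ and $\eps$ are small enough,
there exist $q^\eps=(1+\O(\delta))|k|e$ and
$z^\eps=\O(e^{-c\eps^{\gamma-1}})$ with the following property. For the
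space periodic solution with initial datum
$2a\cos(k\cdot x/\eps)+2z^\eps\cos(q^\eps\cdot x/\eps)$, the fraction
$m^\eps(t)$ of the mass carried by the frequencies $\pm q^\eps/\eps$ satisfies
\begin{align*}
 m^\eps(t)&\le Ce^{-c\eps^{\gamma-1}(T-t)}&&\text{for }0\le t\le T,\\
 m^\eps(t)&\ge1-C\delta-Ce^{-c\eps^{\gamma-1}(t-T)}&&\text{for all }t\ge T.
\end{align*}
\end{theorem}

The mechanism is four-wave mixing. Two waves with frequencies $v\pm k$
amplify each pair $v\pm q$ such that $|q|\approx|k|$. In the physics of
colliding Bose--Einstein condensates, the outcome is known as the
scattering halo \cite{NBG,Perrin}.

The closest mathematical work that we know is by Lu and Texier \cite{LT},
following Joly, M\'etivier and Rauch \cite{JMR}. They show that resonances
destabilize large WKB solutions of semilinear hyperbolic systems in
logarithmic time. Their conclusion is a lower bound on the amplification
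of a perturbation, whereas Theorem~\ref{theo:halo} requires following the
instability until it saturates, on a set of positive measure. Transverse
instabilities of one-dimensional solutions on $\T^2$ are constructed in
\cite{GHHMP}. For mixed states and Vlasov equations, where the waves do not
interfere, see \cite{Baradat,BEH}. We borrow the use of approximate
solutions of high order from \cite{Grenier00}, the bootstrap argument for
the nonlinear growth from \cite{GS}, and a complex cone argument in the
spirit of \cite{Rugh}. When $\rho_1=\rho_2$, the orbit which realizes the
transfer of mass is the heteroclinic orbit of \cite{CKSTT}.

\begin{remark}[What is not proved]
We do not decide whether $|u^\eps(t)|^2$ converges at a fixed time $t>0$
for generic $\alpha\in\D$. The proof of Theorem~\ref{theo:density} does not
tell which of the two values of $e$ occurs. Nothing is claimed for
analytic or Gevrey amplitudes, or for curved phases when $0<\gamma<1$.
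\end{remark}

\subsection{Content}

In Section~\ref{sec:profile}, we introduce a profile on $\T^2$, and study
the case where it depends on one angle only. Section~\ref{sec:frozen}
describes the instability when $x$ is frozen. The key remark is that in a
suitable symmetry class, the four resonant modes are the ground states of
the linear part, so the energy controls all the other modes. The dependence
on $x$ is restored in Section~\ref{sec:justif}.
Theorems~\ref{theo:life} and \ref{theo:halo} are proved in
Section~\ref{sec:wigner}, and Theorems~\ref{theo:density} and
\ref{theo:switch} in Section~\ref{sec:later}.

\section{The profile equation}\label{sec:profile}

\subsection{Freezing the coefficients}

Let $\psi$ be an additional real phase, to be chosen later, and
$q=\nabla\psi$. With a profile $U(s,x,\theta)$, $\theta\in\T^2$, we associate
\begin{equation}\label{eq:ansatz}
 u(t,x)=e^{i\Phi(x)/\eps}\,U\Big(\eps^{\gamma-1}t,x,
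 \frac{\varphi(x)}{\eps},\frac{\psi(x)}{\eps}\Big).
\end{equation}
Set $D_j=-i\d_{\theta_j}$ and $\mathcal V=v+kD_1+qD_2$. Then $u$ solves
\eqref{eq:NLS} as soon as
\begin{equation}\label{eq:profile}
 i\d_sU=\eps^{-\gamma}\mathcal L_0U+\eps^{1-\gamma}\mathcal L_1U+|U|^2U,
\end{equation}
where
\[
 \mathcal L_0=\frac12\mathcal V\cdot\mathcal V+V,\qquad
 \mathcal L_1=-i\mathcal V\cdot\nabla_x-\frac i2\diver\mathcal V
 -\frac\eps2\Delta_x.
\]
The torus is endowed with its normalized measure. All the profiles will be
\emph{antiperiodic}: their Fourier coefficients $\hat U(n,m)$ vanish unless
$n+m$ is odd. This property is preserved by \eqref{eq:profile}.

The \emph{frozen equation} is obtained by dropping $\mathcal L_1$, so that
$x$ becomes a parameter. The symbol of $\mathcal L_0$ is the sum of
\[
 \Omega(n,m)=\frac12\big(|nk+mq|^2-|k|^2\big)
\]
and of an affine function of $(n,m)$. The latter generates a translation of
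$\T^2$ and a rotation of the phase, which commute with the nonlinearity and
do not change $|\hat U(n,m)|$. Up to these transformations, the frozen
equation reads
\begin{equation}\label{eq:model}
 i\d_sU=\delta^{-1}\Omega U+|U|^2U,
\end{equation}
with $\delta=\eps^\gamma$. For $r,\ell>0$, the change of scale
\begin{equation}\label{eq:scale}
 U(s)=r\tilde U(r^2s),\qquad (k,q)=\ell(\tilde k,\tilde q)
\end{equation}
preserves \eqref{eq:model}, and replaces $\delta$ with $\delta r^2/\ell^2$.

\subsection{One-dimensional profiles}

Let $Q=Q(s,\theta_1)$ be the solution of \eqref{eq:model} with initial datum
$a_1e^{i\theta_1}+a_2e^{-i\theta_1}$. The equation linearized about $Q$ is
\begin{equation}\label{eq:lin}
 i\d_sw=\mathcal Aw:=\delta^{-1}\Omega w+2|Q|^2w+Q^2\bar w.
\end{equation}

\begin{lemma}\label{lem:1D}
Let $(a_1,a_2)$ and $k$ vary in compact subsets of $\C^2$ and
$\R^d\setminus\{0\}$, respectively, and let $0<\delta\le1$. Uniformly in time,
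\begin{equation}\label{eq:Q}
\begin{aligned}
 &Q=Q_1(s)e^{i\theta_1}+Q_2(s)e^{-i\theta_1}+\O_{H^1}(\sqrt\delta),\qquad
 |Q_l|^2=|a_l|^2+\O(\delta),\\
 &\|\d_sQ\|_{H^{-1}}\le C\delta^{-1/2}.
\end{aligned}
\end{equation}
For every $j\ge1$, we have $\|Q(s)\|_{H^j}\le C_j$, and the solutions of
\eqref{eq:lin} which do not depend on $\theta_2$ satisfy
\begin{equation}\label{eq:poly}
 \|w(s)\|_{H^j}\le C_j(1+|s-s'|)\|w(s')\|_{H^j}.
\end{equation}
\end{lemma}

\begin{proof}
The energy $\delta^{-1}\langle\Omega Q,Q\rangle+\frac12\|Q\|_{L^4}^4$ is
conserved. The symbol $\Omega(n,0)$ vanishes for $n=\pm1$, and is larger
than $cn^2$ for the other odd integers. This gives the first estimate in
\eqref{eq:Q}. The second follows from the conservation of mass and
momentum, and the third from the equation.

Set $\theta_1=2\pi y$, $t=|k|^2s/(8\pi^2\delta)$ and
$f=2\pi\sqrt\delta|k|^{-1}e^{-4i\pi^2t}Q$. Then
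$i\d_tf=-\d_y^2f+2|f|^2f$ on $\R/\Z$. We use the following result, from
\cite{GK} and \cite[Section~2]{KST}. There is a map $f\mapsto\zeta$, sending
$0$ to $0$, which is a real bianalytic diffeomorphism from $H^j$ onto the
weighted sequence space $\mathfrak h^j$ for every $j\ge1$, and which
conjugates the flow to $\zeta_n\mapsto e^{-it\nu_n(\zeta)}\zeta_n$. The real
frequencies $\nu_n$ depend only on $(|\zeta_l|)_{l\in\Z}$, and
$\zeta\mapsto(\nu_n(\zeta)-4\pi^2n^2)_n$ is real analytic from $\mathfrak h^1$
to $\ell^\infty$.

Our data $f(0)$ lie in a compact subset of $H^j$. Their orbits therefore lie
in a compact subset of $\mathfrak h^j$, which can be taken star-shaped about
the origin, and they satisfy $\|\zeta\|_{\mathfrak h^j}\le C\sqrt\delta$. The
bound on $Q$ follows. The frequency map is even, so its differential is
$\O(\sqrt\delta)$ along these orbits. The differential of the flow between
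times $t'$ and $t$ is thus bounded by $C(1+\delta|t-t'|)$, which is
\eqref{eq:poly}.
\end{proof}

\section{The instability with frozen coefficients}\label{sec:frozen}

In this section, we consider \eqref{eq:model} with
\[
 q=\big(|k|^2+2\delta\omega\big)^{1/2}e,\qquad |e|=1,
\]
so that $\Omega(\pm1,0)=0$ and $\Omega(0,\pm1)=\delta\omega$. The parameters
are $p=(a_1,a_2,k,e,\omega)$. We write $\rho_j=|a_j|^2$, $\rho=\rho_1+\rho_2$,
and $\rho_-\le\rho_+$ for the ordered pair $(\rho_1,\rho_2)$. We say that
$p$ is \emph{unstable} if $k$ and $e$ are linearly independent, and
\[
 \lambda^2:=4\rho_1\rho_2-(\omega+\rho/2)^2>0,\qquad\lambda>0.
\]
It is \emph{tuned} if in addition $\omega=-(\rho_+-\rho_-)/2$. For this value
of $\omega$, $\lambda^2=\rho_-(4\rho_+-\rho_-)$ is positive as soon as
$a_1a_2\ne0$. Below, $p$ varies in a compact set of unstable parameters and
$\delta$ is small. Constants depend on this compact set, but not on
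$\delta$. We consider the initial data
\begin{equation}\label{eq:seed}
 U(0)=a_1e^{i\theta_1}+a_2e^{-i\theta_1}+zw_0,\qquad
 w_0=2\varsigma\cos\theta_2,\quad \varsigma^2=\frac{a_1a_2}{|a_1a_2|},
\end{equation}
with $0\le z\le1$. The solution is global and smooth \cite{BG}.

\subsection{Reduction to four modes}

Let $\Pi$ be the orthogonal projector on the modes $(1,0)$, $(-1,0)$,
$(0,1)$, $(0,-1)$. Denote by $b_1,\dots,b_4$ the corresponding coefficients
of $U$, and set $U^\perp=U-\Pi U$.

\begin{lemma}\label{lem:four}
For all the other modes with $n+m$ odd, $\Omega(n,m)\ge c(n^2+m^2)$. For all
$s$, we have $\|U^\perp\|_{H^1}\le C\sqrt\delta$ and, with $M=\sum|b_j|^2$,
\begin{equation}\label{eq:four}
\begin{aligned}
 i\dot b_1&=(2M-|b_1|^2)b_1+2\bar b_2b_3b_4+\O(\sqrt\delta),\\
 i\dot b_3&=(\omega+2M-|b_3|^2)b_3+2\bar b_4b_1b_2+\O(\sqrt\delta).
\end{aligned}
\end{equation}
The equations for $b_2$ and $b_4$ are obtained by exchanging
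$1\leftrightarrow2$ and $3\leftrightarrow4$.
\end{lemma}

\begin{proof}
Let $\beta=|k\cdot e|/|k|<1$. For $\delta=0$,
\[
 2|k|^{-2}\Omega(n,m)\ge(|n|-|m|)^2-1+2(1-\beta)|nm|.
\]
If $n+m$ is odd, then $|n|\ne|m|$, so the right hand side is positive except
on the four modes. It is also at least $(1-\beta)(n^2+m^2)-1$. The first
claim follows for small $\delta$. The conservation of mass and energy then
gives the bound on $U^\perp$. Finally, we apply $\Pi$ to \eqref{eq:model},
and compute $\Pi(|\Pi U|^2\Pi U)$. The remainder is $\O(\sqrt\delta)$ because
$H^1(\T^2)\subset L^3(\T^2)$.
\end{proof}

\subsection{The linearized equation}

The coefficients of \eqref{eq:lin} depend on time, and we will use this
equation on intervals of length $A|\log\eps|$ with $A$ arbitrarily large.
We therefore cannot afford any loss in the growth rate, and we compare all
the solutions with a particular one.

\begin{lemma}\label{lem:lin}
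Let $w$ solve \eqref{eq:lin} with $w(0)=w_0$, and set
$G(s)=\|\Pi w(s)\|_{L^2}$. For $0\le s'\le s$,
\begin{equation}\label{eq:G}
 C^{-1}e^{\lambda(s-s')/2}\le\frac{G(s)}{G(s')}\le Ce^{2\lambda(s-s')}.
\end{equation}
For every $j\ge1$, all antiperiodic solutions $f$ of \eqref{eq:lin} satisfy
\begin{equation}\label{eq:prop}
 \|f(s)\|_{H^j}\le C_j\frac{G(s)}{G(s')}\|f(s')\|_{H^j}.
\end{equation}
In particular, $\|w(s)\|_{H^j}\le C_jG(s)$.
\end{lemma}

\begin{proof}
The mean value in $\theta_2$ decouples from the rest, and for it
\eqref{eq:prop} follows from \eqref{eq:poly} and \eqref{eq:G}. From now on,
$f$ has zero mean in $\theta_2$.

\emph{Step 1: nonresonant modes.} Set
$N(f)=\delta\RE\langle\mathcal Af,f\rangle$. By Lemma~\ref{lem:four},
\[
 N(f)=\langle\Omega f^\perp,f^\perp\rangle+\O(\delta)\|f\|_{L^2}^2,\qquad
 \langle\Omega f^\perp,f^\perp\rangle\simeq\|f^\perp\|_{H^1}^2.
\]
The operator $\mathcal A$ is symmetric for $\RE\langle\cdot,\cdot\rangle$. If
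$i\d_sf=\mathcal Af+F$, we thus have
$\dot N=\delta\RE\langle\dot{\mathcal A}f,f\rangle
+2\RE\langle\delta\mathcal Af,-iF\rangle$. We estimate the first term by the
bound on $\d_sQ$ in \eqref{eq:Q}, and the fact that $H^1(\T)$ is an algebra:
\begin{equation}\label{eq:N}
 |\dot N|\le C\sqrt\delta\|f\|_{H^1}^2+C\|f\|_{H^1}\|F\|_{H^1}.
\end{equation}

\emph{Step 2: resonant modes.} Let $F=0$. By \eqref{eq:Q}, and
\eqref{eq:four} with $z=0$, we can write $Q_1Q_2=|Q_1Q_2|e^{i\Theta}$ with
$e^{i\Theta(0)/2}=\varsigma$ and $\dot\Theta=-3\rho+\O(\sqrt\delta)$. Set
\[
 y=\Big(e^{-i\Theta/2}\hat f(0,1),\ e^{i\Theta/2}\overline{\hat f(0,-1)}\Big).
\]
The mean values of $|Q|^2$ and $Q^2$ are $\rho$ and
$2Q_1Q_2+\O(\sqrt\delta)$. Hence
\[
 i\dot y=\begin{pmatrix}D&B\\-B&-D\end{pmatrix}y
 +\O\big(\|f^\perp\|_{L^2}+\sqrt\delta|y|\big),\qquad
 D=\omega+\frac\rho2,\quad B=2\sqrt{\rho_1\rho_2}.
\]
Write $y=\sum_\pm c_\pm\big(1,(-D\pm i\lambda)/B\big)$. Then
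$\dot c_\pm=\pm\lambda c_\pm+\O(\|f^\perp\|_{L^2}+\sqrt\delta|y|)$.

\emph{Step 3: invariant cones.} For $\Gamma\ge1$, set
\[
 Y=|c_+|^2,\qquad E=|c_+|^2+|c_-|^2+\Gamma N(f).
\]
If $\Gamma\delta$ is small, $E\simeq|y|^2+\Gamma\|f^\perp\|_{H^1}^2$, with
constants independent of $\Gamma$. The first two steps yield
\[
 |\dot Y-2\lambda Y|\le\eta_1E,\qquad \dot E\le2\lambda Y+\eta_1E,\qquad
 \eta_1=C\big(\Gamma^{-1/2}+\Gamma\sqrt\delta\big).
\]
We fix $\Gamma$ large, then take $\delta$ small, so that $\eta_1\le\lambda/10$.
For $l\in\{3,4\}$, at a point where $E=lY>0$,
\[
 \frac{d}{ds}(lY-E)\ge\big(2(l-1)\lambda-l(l+1)\eta_1\big)Y>0.
\]
The cones $\mathcal C_l=\{E\le lY\}$ are therefore forward invariant. In
$\mathcal C_4$, we have $\lambda Y\le\dot Y\le3\lambda Y$ and
$\|f\|_{H^1}^2\simeq Y\simeq\|\Pi f\|_{L^2}^2$. For $f=w$, we have $y(0)=(1,1)$,
so $c_-=\bar c_+$ and $N=\O(\delta)$ at $s=0$. Thus $w$ remains in
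$\mathcal C_3$, and \eqref{eq:G} follows.

\emph{Step 4: the case $j=1$.} The operator $J=i\operatorname{sgn}(D_2)$
preserves the set of solutions of \eqref{eq:lin}, and $c_+(Jf)=ic_+(f)$.
Suppose that $\|f(s')\|_{H^1}\le c_1G(s')$, with $c_1$ small. For real
$\beta_1,\beta_2$ with $\beta_1^2+\beta_2^2\le1$, the solution
$w+(\beta_1+\beta_2J)f$ is a nonzero element of $\mathcal C_4$ at time $s'$,
hence also at time $s$. So $c_+(w)+(\beta_1+i\beta_2)c_+(f)\ne0$ at time $s$,
which forces $|c_+(f)|<|c_+(w)|$. Since $w+f\in\mathcal C_4$, we get
\[
 \|w(s)+f(s)\|_{H^1}\le C|c_+(w+f)|\le CG(s).
\]
This is \eqref{eq:prop} for $j=1$.

\emph{Step 5: higher derivatives.} The operator $\d_{\theta_2}$ commutes with
the equation. For $l\ge1$, $f_l=\d_{\theta_1}^lf$ solves the equation with a
source such that $\|F\|_{H^1}\le C_l\sum_{l'<l}\|f_{l'}\|_{H^1}$. In addition
$\Pi f_l=0$, so $N(f_l)\simeq\|f_l\|_{H^1}^2$. By \eqref{eq:N}, for $\delta$
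small independently of $l$,
\[
 \|f_l(s)\|_{H^1}\le Ce^{\lambda(s-s')/4}\|f_l(s')\|_{H^1}
 +C\int_{s'}^se^{\lambda(s-\tau)/4}\|F(\tau)\|_{H^1}d\tau.
\]
We conclude by induction on $l$, using the lower bound in \eqref{eq:G}.
\end{proof}

\subsection{Transfer of mass}

\begin{proposition}\label{prop:transfer}
Let $\mathcal P_0$ be a compact set of tuned parameters, and $0<\eta\le1/4$.
There exist $z_0,\delta_0,r_0,S_0>0$, and for each $p_0\in\mathcal P_0$ a time
$L\in[0,S_0]$, with the following property. Let $|p-p_0|\le r_0$,
$\delta\le\delta_0$, $S\ge S_0$ and
\[
 0\le z\le z_*:=\frac{z_0}{G(S-L)}.
\]
Then the solution of \eqref{eq:model}, \eqref{eq:seed} satisfies
\begin{equation}\label{eq:UQ}
 \|U(s)-Q(s)\|_{H^j}\le C_j\frac{G(s)}{G(S)},\qquad 0\le s\le S,\quad j\ge2,
\end{equation}
with $C_j$ independent of $p,\delta,S,z$. If $z=z_*$, then at time $S$,
\begin{equation}\label{eq:transfer}
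 |b_3|^2,\,|b_4|^2\ge(1-2\eta)\rho_-,\qquad
 |b_j|^2\ge\rho_j-\rho_-\quad(j=1,2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: linear growth.} The difference $W=U-Q$ solves
\[
 i\d_sW=\mathcal AW+\mathcal R(W),\qquad
 \mathcal R(W)=2Q|W|^2+\bar QW^2+|W|^2W.
\]
As long as $\|W\|_{H^2}\le1$, Duhamel's formula and \eqref{eq:prop} give
\[
 \|W(s)-zw(s)\|_{H^2}\le C\int_0^s\frac{G(s)}{G(\tau)}\|W(\tau)\|_{H^2}^2d\tau.
\]
By \eqref{eq:G}, $\int_0^sG\le CG(s)$, and $zG\le Cz_0$ on $[0,S-L]$. If $z_0$ is
small, a continuity argument yields
\begin{equation}\label{eq:GS}
 \|W(s)-zw(s)\|_{H^2}\le C\big(zG(s)\big)^2,\qquad 0\le s\le S-L,
\end{equation}
where $C$ depends neither on $z_0$ nor on $L$.

\emph{Step 2: the limit orbit.} Let $z=z_*$, and consider a sequence along
which $\delta\to0$, $S\to\infty$, and $p$ and $L$ converge. By
Lemma~\ref{lem:four}, a subsequence of $\tau\mapsto b(S-L+\tau)$ converges
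locally uniformly on $\R$ to a solution, still denoted by $b$, of
\eqref{eq:four} without remainder. By \eqref{eq:Q}, \eqref{eq:G} and
\eqref{eq:GS},
\begin{align*}
 &|b_3|+|b_4|+\sum_{j=1,2}\big||b_j|^2-\rho_j\big|\le Cz_0e^{\lambda\tau/2}
 \quad(\tau\le0),\\
 &|b_3(0)|^2+|b_4(0)|^2=z_0^2\big(1+\O(z_0)\big).
\end{align*}
The limit system conserves $|b_3|^2-|b_4|^2$, $|b_1|^2+|b_3|^2$,
$|b_2|^2+|b_3|^2$ and
\[
 \omega\big(|b_3|^2+|b_4|^2\big)-\frac12\sum|b_j|^4+4\RE X,\qquad
 X:=b_1b_2\bar b_3\bar b_4.
\]
Letting $\tau\to-\infty$, we find $|b_3|^2=|b_4|^2=:h$, $|b_j|^2=\rho_j-h$ for
$j=1,2$, and
\begin{equation}\label{eq:level}
 (2\omega+\rho-2h)h+4\RE X=0.
\end{equation}
The function $h$ never vanishes, as $\{b_3=b_4=0\}$ is invariant.

Suppose now that the limit parameter is tuned, so $2\omega+\rho=2\rho_-$. Since
$\dot h=4\IM X$ and $|X|^2=h^2(\rho_1-h)(\rho_2-h)$, \eqref{eq:level} gives
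\[
 \dot h^2=P(h):=4h^2(\rho_--h)(4\rho_+-\rho_--3h).
\]
The polynomial $P$ is positive on $(0,\rho_-)$, and $h(-\infty)=0$. Hence
$\dot h=\sqrt{P(h)}$ until $h$ reaches $\rho_-$, which does not happen for
$\tau\le0$ if $z_0$ is small. We define, as a continuous function of $p_0$,
\[
 L=\int_{z_0^2/2}^{(1-\eta)\rho_-}\frac{dh}{\sqrt{P(h)}}.
\]
As $P(h)\simeq h^2$ near the origin, the time needed to go from $z_0^2/2$ to
$h(0)$ is $\O(z_0)$. We can thus fix $z_0$ so small that, whenever
$p-p_0\to0$ along the sequence,
\begin{equation}\label{eq:hL}
 (1-3\eta/2)\rho_-\le h(L)\le(1-\eta/2)\rho_-.
\end{equation}
The limit then satisfies \eqref{eq:transfer} with strict inequalities. By
contradiction, \eqref{eq:transfer} holds when $r_0$, $\delta_0$ and $1/S_0$
are small enough.

\emph{Step 3: uniform bounds.} Let $0\le z\le z_*$. By \eqref{eq:GS}, $U(S-L)$
is bounded in $H^2$. On $[S-L,S]$, as long as
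$\|U\|_{L^\infty}\le2\|U\|_{L^2}+1$, the tame estimate gives
$\|U\|_{H^2}\le Ce^{CL}$. On the other hand,
\begin{equation}\label{eq:Linf}
 \|U\|_{L^\infty}\le\sum|b_j|+C\|U^\perp\|_{H^1}^{1/2}\|U^\perp\|_{H^2}^{1/2}
 \le2\|U\|_{L^2}+Ce^{CL}\delta^{1/4}.
\end{equation}
For $\delta_0$ small, these bounds therefore hold up to time $S$. Together
with \eqref{eq:GS}, this shows that $\|W(s)\|_{L^\infty}\le CG(s)/G(S)$ on
$[0,S]$, and so $\int_0^S\|W\|_{L^\infty}\le C$. We also have
$\|\mathcal R(W)\|_{H^j}\le C_j\|W\|_{L^\infty}\|W\|_{H^j}$. Duhamel's formula,
\eqref{eq:prop} and Gronwall's lemma now give
$\|W(s)\|_{H^j}/G(s)\le C_jz\le C_j/G(S)$.
\end{proof}

\section{Justification up to logarithmic times}\label{sec:justif}

\subsection{Choice of the perturbation}

Fix $\mathcal P_0$ and $\eta$ as in Proposition~\ref{prop:transfer}. A
\emph{family of cells} consists of finitely many disjoint closed boxes
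$B_i\subset K$, points $x_i$ where $\alpha_1\alpha_2\ne0$, unit vectors $e_i$,
and smooth cutoffs $0\le\chi_i\le1$ supported in the interior of $B_i$. The
family may be empty. Set
\[
 r_i=|\alpha_1(x_i)|,\quad \ell_i=|k(x_i)|,\quad
 q_i=\big(\ell_i^2-\eps^\gamma|\rho_1(x_i)-\rho_2(x_i)|\big)^{1/2}e_i.
\]
We choose $\psi$, bounded in $C_0^\infty(\R^d)$ uniformly in $\eps$, equal to
$q_i\cdot x$ on $B_i$. For $x\in B_i$, the scaling \eqref{eq:scale} with
$(r,\ell)=(r_i,\ell_i)$ turns the frozen equation into that of
Section~\ref{sec:frozen}, with $\delta=\delta_i:=\eps^\gamma r_i^2/\ell_i^2$ and
\[
 p=p_i(x):=\Big(\frac{\alpha_1(x)}{r_i},\frac{\alpha_2(x)}{r_i},
 \frac{k(x)}{\ell_i},e_i,\frac{|q_i|^2-|k(x)|^2}{2\eps^\gamma r_i^2}\Big).
\]
In both cases of Assumption~\ref{hyp}, $p_i(x)$ is independent of $\eps$, and
the last component of $p_i(x_i)$ has the tuned value. The family is
\emph{admissible} if $p_i(x_i)\in\mathcal P_0$, $|p_i(x)-p_i(x_i)|\le r_0$ on
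$B_i$, and $\delta_i\le\delta_0$ for small $\eps$.

Let $A>0$ and $S=A|\log\eps|$. For $x\in B_i$, let $G(s,x)$ be the function of
Lemma~\ref{lem:lin} for $p_i(x)$, evaluated at time $r_i^2s$. Let $L_i$ be the
time associated with $p_i(x_i)$, and $\varsigma(x)$ a smooth square root of
$\alpha_1\alpha_2/|\alpha_1\alpha_2|$ on $B_i$. We set
\[
 z(x)=\frac{r_iz_0\chi_i(x)}{G(S-L_i/r_i^2,x)}\quad\text{on }B_i,\qquad
 z=0\quad\text{outside the boxes}.
\]
The seed is thus adjusted at each point, so that the transfer occurs
everywhere at the same time $S$. Let $U_0$ solve the frozen equation, with
the full operator $\mathcal L_0$, and
\[
 U_{0\mid s=0}=\alpha_1e^{i\theta_1}+\alpha_2e^{-i\theta_1}
 +2z\varsigma\cos\theta_2.
\]
Through \eqref{eq:ansatz}, this datum has the form \eqref{eq:CI}, with the
amplitudes
\begin{equation}\label{eq:alphaeps}
 \alpha_1^\eps=\alpha_1+2z\varsigma\cos(\psi/\eps)e^{-i\varphi/\eps},\qquad
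 \alpha_2^\eps=\alpha_2.
\end{equation}
The profile $U_0$ is smooth and supported in $K$. By Lemma~\ref{lem:1D} and
\eqref{eq:UQ}, it is bounded in each $H^j(\T^2)$, uniformly in $x$ and
$s\le S$.

\subsection{The error estimate}

We write $f\lessapprox g$ if $f\le C_\kappa\eps^{-\kappa}g$ for every
$\kappa>0$, uniformly in $x$ and $s\in[0,S]$. Constants may depend on $A$ and
on the cells.

\begin{proposition}\label{prop:justif}
Consider an admissible family of cells. For all $\beta$ and $j$,
\[
 |\d_x^\beta z|\lessapprox\eps^{cA},\qquad
 \|\d_x^\beta U_0\|_{H^j}\lessapprox1,
\]
where $c>0$ is independent of $A$. For small $\eps$, the solution $u^\eps$
with amplitudes \eqref{eq:alphaeps} is smooth on $[0,\eps^{1-\gamma}S]$. If
$u_0^\eps$ denotes the function associated with $U_0$ by \eqref{eq:ansatz},
then on this interval
\[
 \|u^\eps(t)-u_0^\eps(t)\|_{L^2\cap L^\infty}\lessapprox\eps^{1-\gamma}.
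\]
\end{proposition}

\begin{proof}
\emph{Step 1: weighted norms.} Set $Z(s,x)=G(s,x)/G(S,x)$ on the boxes, and
$Z=1$ elsewhere. By \eqref{eq:G}, $\eps^{CA}\le Z\le C$ for small $\eps$, and
on the boxes $\int_0^SZ^\kappa ds\le C_\kappa$ for $\kappa>0$. Split a profile
as $W=W^\flat+W^\sharp$, where $W^\flat$ is the mean value in $\theta_2$. For
$j\ge2$ and $0\le\kappa<1$, define at each point $(s,x)$
\[
 |W|_{j,\kappa}=\|W^\flat\|_{H^j}+Z^{\kappa-1}\|W^\sharp\|_{H^j}.
\]
Since $Z\le C$, we have $|WW'|_{j,\kappa}\le C_j|W|_{j,\kappa}|W'|_{j,\kappa}$.

We claim that the solutions of the frozen equation linearized about $U_0$,
independent of $\theta_2$ if $x$ lies outside the boxes, satisfy
\begin{equation}\label{eq:weighted}
 |W(s)|_{j,0}\lessapprox|W(s')|_{j,0},\qquad 0\le s'\le s\le S.
\end{equation}
Outside the boxes, this is \eqref{eq:poly}. In a box, let $\kappa\in(0,1)$.
By \eqref{eq:poly}, \eqref{eq:G} and \eqref{eq:prop}, the propagator of the
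equation linearized about $Q$ is bounded by $C_\kappa(G(s)/G(s'))^\kappa$ for
the norm $|\cdot|_{j,\kappa}$. By \eqref{eq:UQ},
$|U_0-Q|_{j,\kappa}\le CZ^\kappa$, which is integrable in time. By Gronwall's
lemma, the propagator of the equation linearized about $U_0$ obeys the same
bound as the one for $Q$. Now $(G(s)/G(s'))^\kappa\le C\eps^{-CA\kappa}$, and
the norms $|\cdot|_{j,\kappa}$ and $|\cdot|_{j,0}$ differ at most by a factor
$C\eps^{-CA\kappa}$. As $\kappa$ is arbitrary, \eqref{eq:weighted} follows.

\emph{Step 2: derivatives in $x$.} Let $\mathcal B$ be the class of families
of profiles, smooth in $(x,\theta)$ and supported in $K$, such that
$W^\sharp$ is supported in $\bigcup\supp\chi_i$, and
$|\d_x^\beta W|_{j,0}\lessapprox1$ for all $\beta,j$. The cubic nonlinearity
and $\mathcal L_1$ preserve $\mathcal B$. So does
$\eps^{-\gamma}\d_x^\beta\mathcal L_0$ for $\beta\ne0$. Indeed, in case (a), this
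is an operator of order two in $\theta$ with smooth coefficients. In case
(b), it vanishes on $\mathcal B$, because $v$ and $k$ are constant, and $q$ is
constant on each box.

The function $\d_x^\beta Q$ solves the linearized equation, with a source
made of derivatives of lower order in $x$. By \eqref{eq:poly} and induction
on $|\beta|$, $\|\d_x^\beta Q\|_{H^j}\lessapprox1$ for all $j$. In the same way,
\eqref{eq:prop} shows that on the boxes, the solution $w$ which defines $G$
satisfies $\|\d_x^\beta w\|_{H^j}\lessapprox G$. Since $G^2=\|\Pi w\|_{L^2}^2$,
we infer $|\d_x^\beta(1/G)|\lessapprox1/G$, and so, on the boxes,
\[
 |\d_x^\beta z|\lessapprox Z(0,x)\le C\eps^{cA}.
\]
Hence $|\d_x^\beta U_{0\mid s=0}|_{j,0}\lessapprox1$. We have
$|U_0|_{j,0}\le C_j$ by \eqref{eq:UQ}, and the same induction, now based on
\eqref{eq:weighted}, gives $U_0\in\mathcal B$. It also shows that the equation
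linearized about $U_0$, with zero initial datum and a source in
$\mathcal B$, has its solution in $\mathcal B$.

\emph{Step 3: correctors.} We insert $\sum_{l=0}^J\eps^{(1-\gamma)l}U_l$ into
\eqref{eq:profile}. For $l\ge1$, we define $U_l$ by $U_{l\mid s=0}=0$ and
\[
 i\d_sU_l=\eps^{-\gamma}\mathcal L_0U_l+2|U_0|^2U_l+U_0^2\bar U_l
 +\mathcal L_1U_{l-1}
 +\sum_{\substack{l_1+l_2+l_3=l\\ l_1,l_2,l_3<l}}U_{l_1}\bar U_{l_2}U_{l_3}.
\]
By Step~2, $U_l\in\mathcal B$, and the residual belongs to
$\eps^{(1-\gamma)(J+1)}\mathcal B$. Given $N$, we thus obtain, for $J$ large, a
function $u^\eps_{\rm app}$ which has the same initial datum as $u^\eps$, and
solves \eqref{eq:NLS} up to $\O(\eps^N)$ in $L^2$. For small $\eps$,
\[
 \|u^\eps_{\rm app}-u_0^\eps\|_{L^2\cap L^\infty}\lessapprox\eps^{1-\gamma},\quad
 \|u^\eps_{\rm app}\|_{L^\infty}\le M,\quad
 \|u^\eps_{\rm app}\|_{H^d}\le\eps^{-d-1},
\]
with $M$ independent of $N$.

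\emph{Step 4: stability.} The solution $u^\eps$ exists locally in time in the
Schwartz class, and can be continued as long as it is bounded. As long as
$\|u^\eps\|_{L^\infty}\le M+1$ and $t\le\eps^{1-\gamma}S$, the $L^2$ estimate
gives
\[
 \|u^\eps-u^\eps_{\rm app}\|_{L^2}\le C\eps^{N-1}e^{CS}.
\]
Under the same conditions, since $V$ is at most quadratic, the usual tame
estimate (see \cite{CaBook}) gives
\[
 \sum_{|\beta|+|\beta'|\le d}\|x^{\beta}(\eps\d)^{\beta'}u^\eps\|_{L^2}\le Ce^{CS}.
\]
Here $e^{CS}=\eps^{-CA}$, with an exponent independent of $N$. By the
inequality $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/2}\|f\|_{H^d}^{1/2}$, we get
$\|u^\eps-u^\eps_{\rm app}\|_{L^2\cap L^\infty}\le\eps$ if $N$ is large and
$\eps$ is small. A continuity argument concludes.
\end{proof}

The first point of Theorem~\ref{theo:life} is
Proposition~\ref{prop:justif} for the empty family, the $b_n^\eps$'s being
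the Fourier coefficients of $U_0$. The series can be truncated uniformly,
because $U_0$ is bounded in $H^2(\T^2)$.

\section{Wigner measures and generic data}\label{sec:wigner}

We use the following classical facts \cite{LionsPaul,GMMP}. The Wigner
measures of a family bounded in $L^2$ are the vague limit points of its
Husimi measures $H^\eps[u^\eps]$. The measure $H^\eps[u]$ is nonnegative, has
mass $\|u\|_{L^2}^2$, and $u\mapsto(\int f\,dH^\eps[u])^{1/2}$ is a seminorm
for each bounded $f\ge0$. Consider a finite sum
$\sum b_j^\eps e^{i\phi_j^\eps/\eps}$, where $b_j^\eps$ is bounded in $L^2$,
$\eps\nabla b_j^\eps\to0$ in $L^2$, and $\phi_j^\eps\to\phi_j$ in
$C^2_{\rm loc}$. Its Wigner measures are carried by the graphs of the
$\nabla\phi_j$'s. Above an open set where these gradients are pairwise
distinct, they are given by $\sum\lim|b_j^\eps|^2dx\,\delta_{\xi=\nabla\phi_j}$.

We fix a sequence $(f_j)$, dense for the uniform norm among the nonnegative
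continuous functions with compact support in $\R^{2d}$.

\subsection{Perturbed data}

We prove the first point of Theorem~\ref{theo:halo}. Consider an admissible
family of cells, and let $q_i^0=\lim_{\eps\to0}q_i$. On $B_i$, the vectors
$v+nk+mq_i^0$ are pairwise distinct. By Proposition~\ref{prop:justif} and
\eqref{eq:transfer}, every Wigner measure $\mu$ of
$u^\eps(\eps^{1-\gamma}S)$ satisfies, above $\{\chi_i=1\}$,
\begin{equation}\label{eq:lower}
\begin{aligned}
 \mu\ge\Big(&(1-2\eta)\rho_-\big(\delta_{\xi=v+q_i^0}+\delta_{\xi=v-q_i^0}\big)\\
 &+(\rho_1-\rho_-)\delta_{\xi=v+k}+(\rho_2-\rho_-)\delta_{\xi=v-k}\Big)dx.
\end{aligned}
\end{equation}
In case (b), by \eqref{eq:Q},
$\mu=(\rho_1\delta_{\xi=v+k}+\rho_2\delta_{\xi=v-k})dx$ outside the boxes.

We claim that for every $l\ge1$, the cells can be chosen so that, for all
$A$ and all such $\mu$,
\begin{equation}\label{eq:approx}
 \int f_j\,d\mu>\int f_j\,d\mu_\alpha-\frac1l,\qquad j\le l.
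\end{equation}

In case (a), we take $\eta=1/4$, and for $\mathcal P_0$ the set of tuned
parameters such that $|a_1|=|k|=1$, $1/2\le|a_2|\le2$ and $|e\cdot k|\le1/2$.
This determines $\delta_0$, and we set $c_0=\min(\sqrt{\delta_0},1/2)$. Let
$K'=K_\alpha\cap\{\rho_-\ge\kappa\}$, with $\kappa>0$ small. The points $x_i$
will be taken in $K'$, and $e_i\in\supp\sigma_{x_i}$.

In case (b), we take $\eta$ small and $K'=\{\rho_-\ge\kappa\}$. We approximate
$\sigma$ by an average of finitely many measures
$(\delta_e+\delta_{-e})/2$, with $e$ not parallel to $k$. For $\mathcal P_0$,
we take the compact set of the parameters $p_i(x_i)$ obtained when $x_i$
runs over $K'$ and $e_i$ over these directions.

In both cases, $K'$ is a compact subset of the interior of $K$. By uniform
continuity, the cells are admissible as soon as each $B_i$ lies close enough
to $x_i$. Take a fine grid, and keep the cubes which meet $K'$. In each of
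them, pick a point $\bar x\in K'$. In case (a), approximate $\sigma_{\bar x}$
by an average of finitely many measures $(\delta_e+\delta_{-e})/2$, with $e$
in its support. In case (b), use the average chosen above. Cut the cube into
slabs of equal volume, one for each term of the average, and assign to each
slab the point $\bar x$ and the corresponding direction. Shrink the slabs
slightly to make them disjoint, and let $\chi_i=1$ outside a subset of small
measure. As the $f_j$'s are uniformly continuous, \eqref{eq:lower} yields
\eqref{eq:approx} when all these approximations are fine enough. The set
where $\rho_-<\kappa$ contributes only $\O(\kappa)$.

Given these cells, Proposition~\ref{prop:justif} and \eqref{eq:alphaeps}
allow us to choose $A$ such that $\|\alpha^\eps-\alpha\|_{C^l}\le\eps^l$ for
small $\eps$. By \eqref{eq:T}, $\eps^{1-\gamma}S\le T^\eps$ for small $\eps$.
Letting $l=l(\eps)$ go to infinity slowly enough, we obtain
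$\alpha^\eps=\alpha+\O(\eps^\infty)$ and $\mu\ge\mu_\alpha$. In case (b), the
mass of $\mu$ is at most $\lim\|u^\eps(0)\|_{L^2}^2=\int(\rho_1+\rho_2)$, which
is the mass of $\mu_\alpha$. Hence $\mu=\mu_\alpha$.

\subsection{Exact data}

Let $\mathcal U_l$ be the set of $\alpha\in\D$ for which there exist
$\eps<1/l$ and $t\le T^\eps$ such that the solution of
\eqref{eq:NLS}--\eqref{eq:CI} is smooth on $[0,t]$, and
\[
 \int f_j\,dH^\eps[u^\eps(t)]>\int f_j\,d\mu_\alpha-\frac1l,\qquad j\le l.
\]
The map $\alpha\mapsto\int f_j\,d\mu_\alpha$ is continuous in case (b). It is
upper semicontinuous in case (a), by Fatou's lemma, since $K_\alpha$ is
defined by closed conditions. For fixed $\eps$, the solution depends
continuously on $\alpha$, so $\mathcal U_l$ is open. It is dense, because by
the previous subsection $\alpha^\eps\in\mathcal U_l$ for small $\eps$.

The conclusion of the second point of Theorem~\ref{theo:halo} holds for
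$\alpha\in\bigcap_l\mathcal U_l$. In case (b), we intersect further over a
countable dense set of measures $\sigma$. A diagonal argument then gives
every $\sigma$. This completes the proof of Theorem~\ref{theo:halo}.

\subsection{Failure of WKB analysis}

We prove the second point of Theorem~\ref{theo:life}. Consider the open set
of $\alpha\in\D$ such that, at some point,
\[
 \tfrac12|\alpha_1|<|\alpha_2|<2|\alpha_1|,\qquad |\alpha_1|<c_0|k|.
\]
This set is dense. Indeed, let $\alpha\in\D$, and let $y\in K$ be at distance
$r$ from $\d K$. Then $\alpha(y)=\O(r^\infty)$. Let $\chi$ be a smooth function
supported in the unit ball, with $\chi(0)=1$. Adding
$(e^{-1/r}-\alpha_j(y))\chi((x-y)/r)$ to $\alpha_j$ is an $\O(r^\infty)$
perturbation in $\D$, after which $\alpha_1(y)=\alpha_2(y)=e^{-1/r}$.

Take $\sigma$ uniform in case (b). For generic $\alpha$, Theorem~\ref{theo:halo}
then gives $\eps_n\to0$ and $t_n\le T^{\eps_n}$ such that $u^{\eps_n}(t_n)$ has
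a Wigner measure $\mu\ge\mu'$, where $\mu'\ne0$ is the part of $\mu_\alpha$
carried by the spheres. Since $d\ge2$, $\mu'$ gives no mass to any graph
above $\R^d_x$.

Suppose that $u^\eps$ has a multiphase WKB description on $[0,T^\eps]$. Let $F$
be a compact set which meets none of the graphs
$\{\xi=\nabla\phi_j(0,x)\}$. Given $\eta$ and $M$ as in
Definition~\ref{def:WKB}, take a continuous $0\le f\le1$ with compact support,
equal to $1$ on $F$, and vanishing near the first $M$ graphs. As $t_n\to0$,
the facts recalled above give $\mu(F)\le\int f\,d\mu\le\eta^2$. Hence $\mu$ is
carried by a countable union of graphs, which contradicts $\mu\ge\mu'$.

\section{Effects on times of order one}\label{sec:later}

\subsection{Instability of the position density}

We prove Theorem~\ref{theo:density}. The idea is that one solution connects,
in a time which goes to zero, two states whose evolutions are different. It
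cannot follow both.

Let $1/\eps\in\N$, and $m=2\int_{\T\times\R}|a(x_2)|^2dx$. Smooth solutions on the
cylinder are global \cite{BG}. Those considered below are
$2\pi\eps$-periodic in $x_1$, so the limits of their densities do not depend
on $x_1$.

\emph{A solution at rest.} Let $u_1^\eps$ have the initial datum
$2a(x_2)\cos(x_1/\eps)$. Its energy
$\frac12\|\eps\nabla u_1^\eps\|_{L^2}^2+\frac{\eps^\gamma}2\|u_1^\eps\|_{L^4}^4$
converges to $m/2$. For all time, $u_1^\eps$ contains only odd harmonics of
$x_1/\eps$, hence $\|\eps\d_1u_1^\eps\|_{L^2}^2\ge\|u_1^\eps\|_{L^2}^2=m$.
Therefore $\eps\d_2u_1^\eps\to0$ in $L^\infty_tL^2_x$. By the continuity equation,
$|u_1^\eps|^2$ converges to $2|a|^2$.

\emph{The connecting solution.} The proof of the first point of
Theorem~\ref{theo:halo} applies on the cylinder, with $\Phi=0$, $\varphi=x_1$,
$\alpha_1=\alpha_2=a$, boxes of the form $\T\times I_i$, and $e_i=q_i=(0,1)$. The
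profiles then depend on $x$ only through $x_2$. We get a solution $u^\eps$
with $u^\eps(0)=u_1^\eps(0)+\O(\eps^\infty)$, and $t^\eps\to0$, such that
$g^\eps=u^\eps(t^\eps)$ has the Wigner measure
\[
 |a(x_2)|^2\big(\delta_{\xi=(0,1)}+\delta_{\xi=(0,-1)}\big)dx.
\]
By \eqref{eq:Linf} and \eqref{eq:Q}, we may assume that $g^\eps$ is bounded in
$L^\infty$.

The conservation of energy gives $\limsup\|\eps\nabla g^\eps\|_{L^2}^2\le m$,
while the Wigner measure gives $\liminf\|\eps\d_2g^\eps\|_{L^2}^2\ge m$. So
$\eps\d_1g^\eps\to0$ in $L^2$. By Poincar\'e's inequality, $g^\eps$ is then
$o(1)$ close in $L^2$ to its mean value $\langle g^\eps\rangle$ in $x_1$. Let
$h^\eps=\chi(-i\eps\d_2)\langle g^\eps\rangle$, where
$\chi\in C_0^\infty(\R,[0,1])$ equals $1$ near $\pm1$. As the Wigner measure
has full mass, $g^\eps-h^\eps\to0$ in $L^2$. Moreover, $h^\eps$ is obtained
from $g^\eps$ by a Fourier multiplier with values in $[0,1]$, and has the same
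Wigner measure. Hence
\[
 \|\eps\nabla(g^\eps-h^\eps)\|_{L^2}^2
 \le\|\eps\nabla g^\eps\|_{L^2}^2-\|\eps\nabla h^\eps\|_{L^2}^2\longrightarrow0.
\]

\emph{A moving solution.} Let $u=u_2^\eps$ be the solution with initial datum
$h^\eps$. It depends only on $(t,x_2)$, and we denote $\d_2$ by a prime. The
one-dimensional equation conserves (see e.g.\ \cite{GK})
\[
 \int\Big(|\eps^2u''|^2+6\eps^\gamma|u|^2|\eps u'|^2
 +\eps^\gamma\big(\eps(|u|^2)'\big)^2+2\eps^{2\gamma}|u|^6\Big),
\]
which is bounded initially. The flux of the energy density
$\mathcal E^\eps=\frac12|\eps u'|^2+\frac{\eps^\gamma}2|u|^4$ is dominated by
$|\eps u'|(|\eps^2u''|+\eps^\gamma|u|^3)$, so it is bounded in
$L^\infty_tL^1_x$. If $\zeta\in C_0^\infty(\R,[0,1])$ equals $1$ on $\supp a$, we
infer
\begin{equation}\label{eq:local}
 \liminf_{\eps\to0}\int\zeta\,\mathcal E^\eps(t)\ge\frac m2-Ct.
\end{equation}
On the other hand,
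\[
 \d_t^2|u|^2=(\mathcal T^\eps)''-\frac{\eps^2}4(|u|^2)'''',\qquad
 \mathcal T^\eps=|\eps u'|^2+\frac{\eps^\gamma}2|u|^4\ge\mathcal E^\eps.
\]
Up to a subsequence, $|u|^2$ and $\mathcal T^\eps$ converge to measures
$\varrho_2$ and $\mathcal T$, finite on each $(0,T)\times\R$. If
$\varrho_2=2|a|^2$ on $(0,T)\times\R$, then $\mathcal T''=0$ there. This forces
$\mathcal T=0$, and contradicts \eqref{eq:local}. So $\varrho_2\ne2|a|^2$ on
$(0,T)\times\R$, for every $T>0$.

\emph{Conclusion.} Up to a further subsequence, $|u^\eps|^2$ has a limit
$\varrho$, which is also the limit of $|u^\eps(t^\eps+\cdot)|^2$. If
$\varrho\ne2|a|^2$ on every time interval $(0,T)$, the pair
$(u^\eps,u_1^\eps)$ has the required properties. Otherwise, the pair
$(u^\eps(t^\eps+\cdot),u_2^\eps)$ does.

\subsection{Permanent scattering}

We prove Theorem~\ref{theo:switch}, by a shooting argument of Wa\.zewski type
(see \cite{Conley}) on the parameter $\omega$. For constant amplitudes and
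linear phases, the frozen equation is exact. After the scaling
\eqref{eq:scale}, we have \eqref{eq:model} with $a_1=a_2=|k|=1$ and
$\varsigma=1$. We apply Proposition~\ref{prop:transfer} near the tuned value
$\omega=0$, with $S=a^2T\eps^{\gamma-1}$ and $z=z_*$. Note that $z_*$ depends
continuously on $\omega$, and that $z_*\le Ce^{-cS}\le\sqrt\delta$ for small
$\eps$. The estimate for $t\le T$ follows from \eqref{eq:UQ} and \eqref{eq:G}.

The solution is even in $\theta$, so $b_1=b_2$ and $b_3=b_4$. By
Lemma~\ref{lem:four}, $|b_1|^2+|b_3|^2=1+\O(\delta)$, and as long as
$\zeta=b_1/b_3$ satisfies $|\zeta|\le1$,
\[
 i\dot\zeta=(1-\omega)\zeta+2\bar\zeta+\O\big(|\zeta|^3+\sqrt\delta\big).
\]
The coordinates $\zeta_\pm=\sqrt3\RE\zeta\mp\IM\zeta$ thus satisfy
\[
 \dot\zeta_\pm=\pm\sqrt3\,\zeta_\pm
 +\O\big(|\zeta|^3+|\omega||\zeta|+\sqrt\delta\big).
\]
Fix $r$ small, and let $\mathcal N=\{|\zeta_+|\le r,\ |\zeta_-|\le r\}$. For
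small $\omega$ and $\delta$, a trajectory can leave $\mathcal N$ only through
the sides $\zeta_+=\pm r$, and it crosses them transversally. If it stays in
$\mathcal N$ for all $s\ge S$, then integrating the equation for $\zeta_-$
from $S$, and the one for $\zeta_+$ from $+\infty$, we get
\begin{equation}\label{eq:stay}
 |\zeta(s)|\le Ce^{-(s-S)}+C\sqrt\delta.
\end{equation}
As $1-m^\eps\le|\zeta|^2+C\delta$, it suffices to find $\omega$ for which the
trajectory stays in $\mathcal N$.

Consider the limit orbits from Step~2 of the proof of
Proposition~\ref{prop:transfer}. They satisfy $h=(1+|\zeta|^2)^{-1}$ and
$X=h^2\zeta^2$, so \eqref{eq:level} reads
\begin{equation}\label{eq:hyperbola}
 \zeta_+\zeta_-=-\omega\big(1+|\zeta|^2\big).
\end{equation}
Choose $\eta\ll r^2$. If $\omega\to0$, then by \eqref{eq:hL} the limit satisfies
$|\zeta|^2\simeq\eta$ at the time corresponding to $S$. In addition, $|\zeta|$
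is decreasing there, and $\zeta_+\zeta_-=0$, so $\zeta_+=0$. Hence there is
$\omega_0>0$ such that for $|\omega|\le\omega_0$, $\delta$ small and $S$ large,
$\zeta(S)$ lies in the interior of $\mathcal N$, and
$|\zeta_-(S)|\ge c\sqrt\eta$. By continuity, the sign of $\zeta_-(S)$ does not
depend on $\omega$. Say that it is positive.

Let $\omega=\pm\omega_0$. By \eqref{eq:hyperbola}, along a limit orbit and
inside $\mathcal N$, $\zeta_-$ remains positive, $\zeta_+$ has the sign $\mp$,
and $|\zeta|\ge c\sqrt{\omega_0}$. By \eqref{eq:stay} with $\delta=0$, this
orbit leaves $\mathcal N$, and it does so through the side $\zeta_+=\mp r$. By
transversality, the same holds for the true trajectory when $\delta$ is
small and $S$ is large.

The sets of $\omega\in[-\omega_0,\omega_0]$ for which the first exit after time
$S$ occurs through $\zeta_+=r$, respectively $\zeta_+=-r$, are therefore
nonempty, open and disjoint. They cannot cover the interval. For any
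remaining value of $\omega$, the trajectory stays in $\mathcal N$, and
Theorem~\ref{theo:switch} follows.

\begin{thebibliography}{99}

\bibitem{Baradat}
A.~Baradat.
Nonlinear instability in Vlasov type equations around rough velocity profiles.
{\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 37:489--547, 2020.

\bibitem{BEH}
A.~Baradat, L.~Ertzbischoff, and D.~Han-Kwan.
Multiphasic formulation of Vlasov equations and applications.
Preprint, arXiv:2609.12659.

\bibitem{BG}
H.~Brezis and T.~Gallouet.
Nonlinear Schr\"odinger evolution equations.
{\em Nonlinear Anal.}, 4:677--681, 1980.

\bibitem{CaBKW}
R.~Carles.
WKB analysis for nonlinear Schr\"odinger equations with potential.
{\em Comm. Math. Phys.}, 269:195--221, 2007.

\bibitem{CaBook}
R.~Carles.
{\em Semi-classical analysis for nonlinear Schr\"odinger equations: WKB
analysis, focal points, coherent states}.
World Scientific, 2nd edition, 2021.

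\bibitem{Ca23}
R.~Carles.
On nonlinear effects in multiphase WKB analysis for the nonlinear
Schr\"odinger equation.
arXiv:2309.03597.

\bibitem{CDS10}
R.~Carles, E.~Dumas, and C.~Sparber.
Multiphase weakly nonlinear geometric optics for Schr\"odinger equations.
{\em SIAM J. Math. Anal.}, 42:489--518, 2010.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
Transfer of energy to high frequencies in the cubic defocusing nonlinear
Schr\"odinger equation.
{\em Invent. Math.}, 181:39--113, 2010.

\bibitem{Conley}
C.~Conley.
{\em Isolated invariant sets and the Morse index}.
CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{PGX93}
P.~G\'erard.
Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non
lin\'eaire.
In {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles,
1992--1993}, Exp. XIII. \'Ecole Polytechnique, 1993.

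\bibitem{GMMP}
P.~G\'erard, P.~A. Markowich, N.~J. Mauser, and F.~Poupaud.
Homogenization limits and Wigner transforms.
{\em Comm. Pure Appl. Math.}, 50:323--379, 1997.

\bibitem{GK}
B.~Gr\'ebert and T.~Kappeler.
{\em The defocusing NLS equation and its normal form}.
EMS Series of Lectures in Mathematics, Eur. Math. Soc., 2014.

\bibitem{Grenier98}
E.~Grenier.
Semiclassical limit of the nonlinear Schr\"odinger equation in small time.
{\em Proc. Amer. Math. Soc.}, 126:523--530, 1998.

\bibitem{Grenier00}
E.~Grenier.
On the nonlinear instability of Euler and Prandtl equations.
{\em Comm. Pure Appl. Math.}, 53:1067--1091, 2000.

\bibitem{GHHMP}
M.~Guardia, Z.~Hani, E.~Haus, A.~Maspero, and M.~Procesi.
Strong nonlinear instability and growth of Sobolev norms near quasiperiodic
finite-gap tori for the 2D cubic NLS equation.
arXiv:1810.03694.

\bibitem{GS}
Y.~Guo and W.~A. Strauss.
Instability of periodic BGK equilibria.
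{\em Comm. Pure Appl. Math.}, 48:861--894, 1995.

\bibitem{JMR}
J.-L. Joly, G.~M\'etivier, and J.~Rauch.
Transparent nonlinear geometric optics and Maxwell--Bloch equations.
{\em J. Differential Equations}, 166:175--250, 2000.

\bibitem{KST}
T.~Kappeler, B.~Schaad, and P.~Topalov.
Scattering-like phenomena of the periodic defocusing NLS equation.
arXiv:1505.07394.

\bibitem{LinZhang}
F.~Lin and P.~Zhang.
Semiclassical limit of the Gross--Pitaevskii equation in an exterior domain.
{\em Arch. Ration. Mech. Anal.}, 179:79--107, 2006.

\bibitem{LionsPaul}
P.-L. Lions and T.~Paul.
Sur les mesures de Wigner.
{\em Rev. Mat. Iberoamericana}, 9:553--618, 1993.

\bibitem{LT}
Y.~Lu and B.~Texier.
A stability criterion for high-frequency oscillations.
{\em M\'em. Soc. Math. Fr.}, 142, 2015.

\bibitem{NBG}
A.~A. Norrie, R.~J. Ballagh, and C.~W. Gardiner.
Quantum turbulence and correlations in Bose--Einstein condensate collisions.
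{\em Phys. Rev. A}, 73:043617, 2006.

\bibitem{Perrin}
A.~Perrin, C.~M. Savage, D.~Boiron, V.~Krachmalnicoff, C.~I. Westbrook, and
K.~Kheruntsyan.
Atomic four-wave mixing via condensate collisions.
{\em New J. Phys.}, 10:045021, 2008.

\bibitem{Rugh}
H.~H. Rugh.
Cones and gauges in complex spaces: spectral gaps and complex
Perron--Frobenius theory.
{\em Ann. of Math. (2)}, 171:1707--1752, 2010.

\end{thebibliography}
\end{document}
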